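\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of the $\frac12$-Bit Capacity Gap for the
Gaussian Two-Pair Two-Way Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the Gaussian two-pair two-way relay channel (TWRC), whose
capacity region Yuan, Xin, Liew, and Li determined to within $\frac12$ bit per
user by a long case analysis. We give a short, self-contained proof of their
theorem, with one coding scheme for all channel conditions. The users take
their codewords from random arithmetic progressions on a torus, and the relay
decodes one sum per pair. The relay then broadcasts hash bits of these sums in
layers whose powers are given by a closed formula. Each type of decoding error
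is ruled out by a single inequality of the outer bound, so no vertex
enumeration, time sharing, or lattice existence theorem is needed. The same
proof gives a gap of $\frac12$ bit per user for any number of pairs.
\end{abstract}

\section{Introduction}

In two-way relaying, the relay need not learn the two messages that pass
through it. It is enough to learn a function from which each user can recover
the partner's message with the help of its own \cite{Zhang06}. Lattice codes
realize this idea on Gaussian channels \cite{Wilson10,Nazer11}, and they bring
the single-pair TWRC to within $\frac12$ bit of capacity \cite{Nam10}.

When several pairs share the relay, they interfere in both links. Sezgin,
Avestimehr, Khajehnejad, and Hassibi \cite{Sezgin12} solved the deterministic
version of this problem for any number of pairs, and obtained a gap of
$\frac32$ bits per user and real dimension for two Gaussian pairs. The
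relay-to-user link is also related to the Gaussian broadcast channel with
message side information, studied for three receivers in
\cite{Yoo09,Asadi14,Sima14}.

Yuan, Xin, Liew, and Li \cite{Yuan17} reduced the two-pair gap to $\frac12$
bit. Their proof, the only one of which we are aware, works through the maximal
vertices of the outer bound: six for the user-to-relay link and thirteen for the
relay-to-user link. The latter link requires four coding schemes, and a single
vertex requires as many as eight power regimes.

This paper proves the same theorem by coding directly for an arbitrary point of
the outer bound. The proof rests on three observations.
\begin{enumerate}[(i)]
\item The only algebraic structure needed is that the sum of two arithmetic
progressions with the same step is again such a progression. A random
progression on a torus has pairwise independent terms, so it can be analyzed
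like an ordinary random code.
\item Suppose that the user with the higher rate selects the offset of its
progression by its surplus message bits, and that the relay decodes all pairs
at once. Then the types of error correspond to the user-to-relay inequalities
of the outer bound.
\item The relay can allocate its power as if there were no noise. Each user then
narrows the layers it needs to a list of size at most about $2^{n/2}$, where $n$
is the block length. The $\frac12$ bit of rate that has been given up pays for a
hash that resolves the list.
\end{enumerate}
None of these steps depends on the number of pairs, so we treat $K$ pairs. To
our knowledge, the resulting gap is new for $K\ge3$.

The ingredients have earlier sources. The superposition of a Gaussian codeword
on a structured one, and the assignment of signal levels to pairs, come from
\cite{Sezgin12}. The outer bound and the decoupling of the two links are in
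\cite{Yuan17}. Decoding the real sum of two lattice points in a ball appears in
\cite{Wilson10}, and our progressions are a one-generator variant of the
ensembles of \cite{Loeliger97}. For shaping a linear code by searching a block
of indices, and for simultaneous decoding of sums, see \cite{Lim16,Lim19} and
the references there. Codebooks indexed by earlier layers go back to
\cite{Cover72,Slepian73}, resolving a list by a hash to \cite{Cover79}, and
the use of side information inside a broadcast decoder to \cite{Tuncel06}. No
result of these papers is assumed below.

Section II gives the model and the outer bound, and Section III describes the
code. Section IV states the theorem, Section V proves it, and Section VI
contains closing remarks.

\section{System Model}

\subsection{Channel Model}

We use the model of \cite{Yuan17} with $K$ pairs; the reader may take $K=2$
throughout. The users are $1,\dots,2K$, and $\bar i$ is the partner of user $i$.
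The messages $m_i\in\{1,\dots,M_i\}$ are independent and uniform. Each user maps
its message to a codeword in $\mathbb R^n$. The relay observes a whole block and
then broadcasts a block of the same length.

User $i$ has power $P_i$, gain $h_i$ to the relay, gain $g_i$ from the relay,
and noise variance $\sigma_i^2$. The relay has power $P_{\rm R}$ and noise
variance $\sigma_{\rm R}^2$. All nodes know these parameters. Put
$a_i=h_i^2P_i/\sigma_{\rm R}^2$ and
$N_i=\sigma_i^2/(g_i^2P_{\rm R})\in(0,\infty]$. After rescaling, the two links
are
\begin{align}
\mb y_{\rm R}&=\sum_i\mb x_i+\mb z_{\rm R},
 &\|\mb x_i\|^2&\le na_i, &\mb z_{\rm R}&\sim\mathcal N(0,\mb I),\\
\mb y_i&=\mb x_{\rm R}+\mb z_i,
 &\|\mb x_{\rm R}\|^2&\le n, &\mb z_i&\sim\mathcal N(0,N_i\mb I).
\end{align}
The power constraints apply to every codeword.\footnote{A uniformly random
cyclic shift of the time slots, shared by the nodes like the dithers of
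\cite{Yuan17}, turns them into the slot-by-slot constraints on expected power
written there.} User $i$ estimates $m_{\bar i}$ from $\mb y_i$ and $m_i$. A rate
tuple $(R_i)$ is \emph{achievable} if there are codes with $M_i\ge2^{nR_i}$
whose error probability tends to zero as $n\to\infty$.

\subsection{Outer Bound of the Capacity Region}

Let $C(x)=\frac12\log(1+x)$, with logarithms to base $2$. Call a set $S$ of
users \emph{one-sided} if it contains at most one user of each pair. Write
$R(S)=\sum_{i\in S}R_i$, and similarly for other quantities indexed by users.

\begin{proposition}\label{p:outer}
Every achievable rate tuple satisfies, for all nonempty one-sided $S$,
\begin{subequations}\label{outer}
\begin{align}
R(S)&\le C\big(a(S)\big),\label{outer-up}\\
\sum_{i\in S}R_{\bar i}&\le\max_{i\in S}C(1/N_i).\label{outer-down}
\end{align}
\end{subequations}
\end{proposition}

\emph{Proof:} The standard genie argument is given in the Appendix.

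For the pairs $\{1,2\}$ and $\{3,4\}$, the sets $S$ are the four singletons and
$\{1,3\}$, $\{1,4\}$, $\{2,3\}$, $\{2,4\}$. The nonnegative solutions of
(\ref{outer}) then form exactly the outer bound of
\cite[Proposition 1]{Yuan17}.

\section{Transceiver Design}

\subsection{Preliminaries}

Fix nonnegative rates $(R_i)$ satisfying (\ref{outer}). With $[x]^+=\max(x,0)$,
let
\begin{equation}\label{M}
M_i=2^{\lceil n[R_i-1/2]^+\rceil}.
\end{equation}
We construct a random code with these message sets. A node whose codeword would
violate its power constraint sends zero instead, and we count this as an error.
The density of $\mathcal N(0,a\mb I)$ on $\mathbb R^n$ is denoted by $\phi_a$.

We may assume that all $a_i>0$. Indeed, if $a_i=0$, then $M_i=1$. The relay can
add the single codeword of user $i$ to $\mb y_{\rm R}$ by itself, so we may
replace $a_i$ by $1$, which preserves (\ref{outer}).

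In each pair, name the users $s$ and $w$ so that $R_s\ge R_w$, and set
\[
b_s=\theta a_s,\qquad b_w=\theta\min(a_s,a_w).
\]
Here $\theta>1$ is so close to $1$ that, in every pair,
\begin{equation}\label{power}
b_w/2<a_w,\qquad b_s-b_w/2<a_s .
\end{equation}
For every nonempty one-sided $S$,
\begin{equation}\label{strict}
R(S)<C\big(b(S)\big).
\end{equation}
To see this, form $S'$ from $S$ by replacing $w$ with $s$ in the pairs with
$a_s<a_w$. Then (\ref{outer-up}) gives
$R(S)\le R(S')\le C(a(S'))=C(b(S)/\theta)$.

\subsection{User-to-Relay Transmission}

Fix a positive integer $\mu$. The following construction is carried out
independently for each pair. We display the pair index $l$ only when it is
needed.

Let $B$ be the ball of radius $\sqrt{nb_w/2}$ centered at the origin. Let
$Q\supseteq2B$ be a half-open cube centered at the origin, chosen so that the
volume ratio $|Q|/|B|$ is an integer. Write $\langle\mb x\rangle\in Q$ for
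$\mb x$ reduced coordinatewise modulo the side length of $Q$. Put
$L=\mu|Q|/|B|$, and cut $\{1,\dots,LM_w\}$ into $M_w$ blocks of $L$ indices.

Split the message of user $s$ as $m_s=(c,\tilde m_s)$, with
$1\le c\le M_s/M_w$ and $1\le\tilde m_s\le M_w$. Draw, all independently, a step
$\mb p$ and offsets $\mb d_0,\mb d_1,\dots,\mb d_{M_s/M_w}$ uniform on $Q$, and
one vector $\mb u_c\sim\mathcal N(0,(b_s-b_w)\mb I)$ for each $c$.

\emph{Encoding:} User $w$ takes the first index $k_w$ in block $m_w$, and user
$s$ the first index $k_s$ in block $\tilde m_s$, for which, respectively,
\[
\mb v_w=\langle\mb d_0+k_w\mb p\rangle\in B,\qquad
\mb v_s=\langle\mb d_c+k_s\mb p\rangle\in B .
\]
A user that finds no such index takes the first index of its block, and we count
an error. The codewords are $\mb x_w=\mb v_w$ and $\mb x_s=\mb u_c+\mb v_s$.

The \emph{label} of the pair is $V=(c,k)$, where $k=k_s+k_w$. Since an index
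determines its block,
\begin{equation}\label{latin}
\text{the label and either message of the pair determine the other message.}
\end{equation}
For any $V'=(c',k')$, define
\[
\mb t(V')=\langle\mb d_{c'}+\mb d_0+k'\mb p\rangle,\qquad
\mb x(V')=\mb u_{c'}+\mb t(V').
\]
If $\mb v_s,\mb v_w\in B$, their sum lies in $Q$. Hence
$\mb t(V)=\mb v_s+\mb v_w$ and $\mb x(V)=\mb x_s+\mb x_w$.

\emph{Decoding:} Among the tuples $(V'_1,\dots,V'_K)$ of labels produced by some
choice of messages, the relay selects one with the largest score
\begin{equation}\label{score-up}
\phi_1\Big(\mb y_{\rm R}-\sum_l\mb x_l(V'_l)\Big)
\prod_l\phi_{b_{w(l)}}\big(\mb t_l(V'_l)\big).
\end{equation}

\subsection{Relay-to-User Transmission}

Number the users so that $N_1\ge\dots\ge N_{2K}$. Set $E_0=0$ and
\[
E_i=\max_{\substack{S\subseteq\{1,\dots,i\}\\ S\text{ one-sided}}}\
\sum_{k\in S}R_{\bar k},\qquad q_i=2^{-2E_i}.
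\]
Then $1=q_0\ge q_1\ge\dots\ge q_{2K}>0$. By (\ref{outer-down}),
$E_i\le C(1/N_i)$, that is,
\begin{equation}\label{q}
1/q_i\le1+1/N_i .
\end{equation}

\emph{Encoding:} To each possible label of each pair, attach an independent
infinite string of fair bits, called its hash. Let $H_i$ consist of the first
$\lfloor nR_{\bar i}\rfloor$ bits of the hash of the label decoded for the pair
of user $i$. Let $W_i=(H_1,\dots,H_i)$, with $W_0$ empty.

For two partners, one of the strings $H_k,H_{\bar k}$ is a prefix of the other,
so each pair contributes to $W_i$ only the bits of its longest string among
$H_1,\dots,H_i$. Thus $W_i$ consists of $e_i=nE_i+O(1)$ free bits, of which
$e_j$ form its initial part $W_j$, for $j\le i$. Let $\mathcal W_i$ be the set
of the $2^{e_i}$ values of these bits.

For every $i\ge1$ and $W\in\mathcal W_i$, draw an independent vector
$\mb f_i(W)\sim\mathcal N(0,(q_{i-1}-q_i)\mb I)$. The relay sends
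\[
\mb x_{\rm R}=\sum_{i=1}^{2K}\mb f_i(W_i).
\]

\emph{Decoding:} If $M_{\bar i}=1$, user $i$ has nothing to decode; this covers
the case $N_i=\infty$. Otherwise, for each value $m'$ of the partner's message,
user $i$ uses $m_i$ to compute the resulting label and hash prefix $H_i(m')$.
Its candidates are the pairs $(m',W')$ such that $W'\in\mathcal W_i$ has last
component $H_i(m')$. It outputs the $m'$ of a candidate that minimizes
\begin{equation}\label{dist}
\Big\|\mb y_i-\sum_{k=1}^i\mb f_k(W'_k)\Big\|,
\end{equation}
where $W'_k$ denotes the first $k$ components of $W'$.

\section{Main Result}

\begin{theorem}\label{t:main}
For any number $K$ of pairs and any channel gains, powers, and noise variances,
let $(R_1,\dots,R_{2K})$ be nonnegative rates satisfying (\ref{outer}). Then
$\big([R_1-\frac12]^+,\dots,[R_{2K}-\frac12]^+\big)$ is achievable.
\end{theorem}

The case $K=2$ is \cite[Theorem 1]{Yuan17}, with a negative rate read as zero.
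Together with Proposition \ref{p:outer}, the theorem determines the capacity
region to within $\frac12$ bit per user.

\section{Proof of Theorem \ref{t:main}}

\subsection{Preliminaries}

Write $X_n\doteq Y_n$ if $\frac1n\log(X_n/Y_n)\to0$ in probability. Say that
$\mb x$ has \emph{power} $a$ if $\|\mb x\|^2/n\to a$ in probability. We use three
elementary facts.
\begin{enumerate}[(F1)]
\item If $\mb u\sim\mathcal N(0,b\mb I)$, then
$\E\,\phi_a(\mb y-\mb u)=\phi_{a+b}(\mb y)$.
\item A vector distributed as $\mathcal N(0,a\mb I)$, or uniformly on the ball of
radius $\sqrt{na}$ about the origin, has power $a$. The powers of independent
vectors of these kinds add, since their inner products have mean zero and
variance $O(n)$.
\item If $\mb x$ has power $a>0$, then $\phi_a(\mb x)\doteq(2\pi ea)^{-n/2}$. The
ball of radius $\sqrt{na}$ has volume $\doteq(2\pi ea)^{n/2}$.
\end{enumerate}
Both links are analyzed with the following form of Markov's inequality.

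\begin{proposition}\label{p:markov}
Let $T>0$ be the score of the true candidate, and let $T'$ be the sum of the
nonnegative scores of a family of wrong candidates. Let $\mathcal F$ be a
collection of random variables that determines $T$. Suppose that
$\E[T'\mid\mathcal F]/T\le\rho_n$, where $\rho_n\doteq2^{-\delta n}$ and
$\delta>0$. Then the probability that a member of the family scores at least $T$
tends to zero.
\end{proposition}

\emph{Proof:} This probability is at most
$\Pr(T'\ge T)\le\E\min(1,\rho_n)\to0$. \hfill$\blacksquare$

\subsection{Achievability for User-to-Relay Link}

\begin{proposition}\label{p:up}
For fixed $\mu$, the probability of an encoding error or a wrongly decoded label
is at most $2K/\mu+o(1)$, uniformly in the messages.
\end{proposition}

\emph{Proof:} Fix the messages.

\emph{1) Types of error.} Consider a wrong tuple of labels $(c',k')$, with
$1\le c'\le M_s/M_w$ and $1\le k'\le2LM_w$ in each pair. Its \emph{type} is the
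nonempty one-sided set $S$ that takes from each pair the user $s$ if $c'\ne c$,
the user $w$ if $c'=c$ and $k'\ne k$, and neither user otherwise. Call the tuple
a \emph{rival} if $M_i>1$ for all $i\in S$. Every wrong tuple examined by the
relay is a rival: if $M_s=1$ there is only one $c$, and if $M_w=1$ then $c$
determines the label.

\emph{2) Choice of indices.} For a nonzero integer $r$, the point
$\langle r\mb p\rangle$ is uniform on $Q$. Since each offset is uniform and
independent of $\mb p$, the $L$ points searched by a user are uniform and
pairwise independent. The number of them in $B$ has mean $\mu$ and variance at
most $\mu$. By Chebyshev's inequality, the search fails with probability at most
$1/\mu$.

Let $\kappa$ range over all choices of one index from the block of each user.
Let $A_\kappa$ be the event that the $2K$ corresponding points $\mb v_i$ lie in
their balls. These points are independent, so
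$\sum_\kappa\Pr(A_\kappa)=\mu^{2K}$. Let $G_\kappa$ be the event that, were the
indices $\kappa$ used, a power constraint would fail or a rival would score at
least as much as the true tuple. The probability to be bounded is at most
\begin{equation}\label{union}
\frac{2K}{\mu}+\sum_\kappa\Pr(A_\kappa\cap G_\kappa)
\le\frac{2K}{\mu}+\mu^{2K}\max_\kappa\Pr(G_\kappa\mid A_\kappa).
\end{equation}

Fix $\kappa$ and condition on $A_\kappa$. The $\mb v_i$ are now independent and
uniform on their balls. Because the offsets are uniform, the $\mb v_i$ are also
independent of the steps, the unused offsets, and all Gaussian vectors. By (F2),
$\mb x_w$ and $\mb x_s$ have powers $b_w/2$ and $b_s-b_w/2$. So by
(\ref{power}) the power constraints hold with probability tending to one.

\emph{3) Scores.} Let $\mathcal F$ consist of the $\mb v_i$, the transmitted
vectors $\mb u_c$, and $\mb z_{\rm R}$. In each pair put
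$\mb t=\mb v_s+\mb v_w$, $\boldsymbol\xi_w=\mb t$, and
$\boldsymbol\xi_s=\mb u_c+\mb t$, so that $\boldsymbol\xi_i$ has power $b_i$.
The true score is $T=\phi_1(\mb z_{\rm R})\prod_l\phi_{b_{w(l)}}(\mb t_l)$.

For a rival of type $S$, put $\mb t'=\mb t(c',k')$, $\boldsymbol\xi'_w=\mb t'$,
and $\boldsymbol\xi'_s=\mb u_{c'}+\mb t'$. The argument of $\phi_1$ in
(\ref{score-up}) is then
$\mb z_{\rm R}+\sum_{i\in S}(\boldsymbol\xi_i-\boldsymbol\xi'_i)$.
Given $\mathcal F$, the pairs are independent, and $\mb t'$ is uniform on $Q$ in
each pair that meets $S$:
\begin{itemize}
\item if $w\in S$, because $\mb t'=\langle\mb t+(k'-k)\mb p\rangle$ with
$k'\ne k$;
\item if $s\in S$, because $\mb d_{c'}$ is unused. In this case
$\mb u_{c'}\sim\mathcal N(0,(b_s-b_w)\mb I)$ is independent of $\mb t'$.
\end{itemize}
Extend the integral over $\mb t'$ from $Q$ to $\mathbb R^n$, and use (F1) if
$i=s$. For $i\in S$ and every function $\psi\ge0$, this gives
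\begin{equation}\label{avg}
\E\big[\phi_{b_w}(\mb t')\,\psi(\boldsymbol\xi'_i)\mid\mathcal F\big]
\le\frac1{|Q|}\int_{\mathbb R^n}\phi_{b_i}(\mb x)\,\psi(\mb x)\,d\mb x .
\end{equation}

The pair of $i\in S$ has at most $2LM_i=2\mu M_i|Q|/|B|$ wrong labels of the
prescribed kind. Let $T'$ be the total score of the rivals of type $S$. Applying
(\ref{avg}) and (F1) once for each $i\in S$, we obtain
\begin{equation}\label{ratio-up}
\frac{\E[T'\mid\mathcal F]}{T}\le
\frac{\phi_{1+b(S)}\big(\mb z_{\rm R}+\sum_{i\in S}\boldsymbol\xi_i\big)}
     {\phi_1(\mb z_{\rm R})}
\prod_{i\in S}\frac{2\mu M_i}{|B|\,\phi_{b_w}(\mb t)},
\end{equation}
where $B$, $b_w$, and $\mb t$ belong to the pair of $i$.

By (F2) and (F3), the first fraction on the right is $\doteq2^{-nC(b(S))}$, and
\[
|B|\,\phi_{b_w}(\mb t)\doteq(\pi eb_w)^{n/2}(2\pi eb_w)^{-n/2}=2^{-n/2}.
\]
For $i\in S$ we have $M_i>1$, so $M_i2^{n/2}\doteq2^{nR_i}$ by (\ref{M}).
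The right side of (\ref{ratio-up}) is therefore $\doteq2^{n(R(S)-C(b(S)))}$,
and this exponent is negative by (\ref{strict}).

Apply Proposition \ref{p:markov} to each of the finitely many types. The laws of
the codeword norms and of the bound in (\ref{ratio-up}) depend on neither
$\kappa$ nor the messages. Hence $\Pr(G_\kappa\mid A_\kappa)\to0$ uniformly, and
(\ref{union}) proves the claim. \hfill$\blacksquare$

\subsection{Achievability for Relay-to-User Link}

\begin{proposition}\label{p:down}
Suppose that the relay encodes the true labels. Then the error probability of
the relay-to-user link tends to zero, uniformly in the messages and in the
user-to-relay code.
\end{proposition}

\emph{Proof:} Fix the messages and the user-to-relay code. The vector
$\mb x_{\rm R}$ has power $1-q_{2K}<1$, so it meets its constraint with
probability tending to one.

Fix a user $i$ with $M_{\bar i}>1$. For $0\le j\le i$, let
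\[
\mb r_j=\mb y_i-\sum_{k=1}^j\mb f_k(W_k),\qquad \nu_j=N_i+q_j-q_{2K}.
\]
Then $\mb r_j\sim\mathcal N(0,\nu_j\mb I)$. Minimizing (\ref{dist}) is the same
as maximizing the score
$\phi_{\nu_i}\big(\mb y_i-\sum_{k\le i}\mb f_k(W'_k)\big)$. The true candidate
has score $T=\phi_{\nu_i}(\mb r_i)$. Let $\mathcal F$ consist of the hashes of
the true labels, the transmitted vectors $\mb f_k(W_k)$, and $\mb z_i$.

Say that $(m',W')$ with $m'\ne m_{\bar i}$ has \emph{type} $j$ if $j\le i$ is
the largest index with $W'_j=W_j$. There are at most $M_{\bar i}2^{e_i-e_j}$
such pairs. By (\ref{latin}), $m'$ gives a wrong label, whose hash is
independent of $\mathcal F$. So, given $\mathcal F$, each such pair is a
candidate with probability $2^{-\lfloor nR_{\bar i}\rfloor}$. The vectors
$\mb f_k(W'_k)$ with $j<k\le i$ are independent of $\mathcal F$ and of the
hashes, and their variances add up to $q_j-q_i=\nu_j-\nu_i$. By (F1), the
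expected score is $\phi_{\nu_j}(\mb r_j)$.

Let $T'$ be the total score of the candidates of type $j$. By (\ref{M}) and
(F3),
\begin{equation}\label{ratio-down}
\frac{\E[T'\mid\mathcal F]}{T}\le
\frac{M_{\bar i}}{2^{\lfloor nR_{\bar i}\rfloor}}\cdot2^{e_i-e_j}\cdot
\frac{\phi_{\nu_j}(\mb r_j)}{\phi_{\nu_i}(\mb r_i)}
\doteq\Big(\frac12\cdot\frac{q_j}{q_i}\cdot\frac{\nu_i}{\nu_j}\Big)^{n/2}.
\end{equation}
Since $\nu_i\le\nu_j$, adding $q_{2K}$ to both does not decrease $\nu_i/\nu_j$.
Using (\ref{q}) and $q_j\le1$, we get
\[
\frac{q_j}{q_i}\cdot\frac{\nu_i}{\nu_j}
\le\frac{q_j}{q_i}\cdot\frac{q_i+N_i}{q_j+N_i}
=\frac{1+N_i/q_i}{1+N_i/q_j}\le\frac{2+N_i}{1+N_i}<2 .
\]
Thus Proposition \ref{p:markov} applies to every $i$ and $j$. The convergence is
uniform, because the laws of $\mb x_{\rm R}$ and of the bound in
(\ref{ratio-down}) depend on neither the messages nor the user-to-relay code.
\hfill$\blacksquare$

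An error in the whole system requires one of the events bounded in Propositions
\ref{p:up} and \ref{p:down}. The error probability, averaged over the random
code, is therefore at most $2K/\mu+o(1)$ for every fixed $\mu$. It tends to zero
if $\mu$ grows slowly enough with $n$. For each $n$, some deterministic code does
at least as well as the average. In view of (\ref{M}), this proves Theorem
\ref{t:main}. \hfill$\blacksquare$

\section{Conclusion}

We proved the $\frac12$-bit theorem of \cite{Yuan17}, for any number of pairs,
with one random code and one first-moment estimate per link. In each link the
half bit pays for a single factor $2^{n/2}$. In the user-to-relay link, this is
the factor by which the volume grows when two points of a ball are added. In the
relay-to-user link, it bounds the size of the list that remains when the powers
are chosen without regard to noise.

\appendix[Proof of Proposition \ref{p:outer}]

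The argument follows the genie idea of \cite{Yuan17}. Take a sequence of codes
with vanishing error probability and a nonempty one-sided set $S$.

For (\ref{outer-up}), reveal to the relay all messages other than
$m_S=(m_i)_{i\in S}$. These include $m_{\bar i}$ for every $i\in S$. The relay
can add noise to its own codeword to simulate $\mb y_{\bar i}$, and can then run
the decoder of user $\bar i$. It thus recovers $m_S$ with vanishing error
probability. By Fano's inequality,
\[
nR(S)\le I\Big(m_S;\ \sum_{i\in S}\mb x_i+\mb z_{\rm R}\Big)+o(n)
\le nC\big(a(S)\big)+o(n).
\]
The last step is the Gaussian maximum-entropy bound: the codewords are
independent, so their sum has total variance at most $na(S)$.

For (\ref{outer-down}), let $k\in S$ have the smallest $N_k$. Reveal to user $k$
all messages other than $m_{\bar S}=(m_{\bar i})_{i\in S}$. These include $m_i$
for every $i\in S$. By adding noise to $\mb y_k$, user $k$ can simulate
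$\mb y_i$ and run the decoder of each $i\in S$, and so recover $m_{\bar S}$. The
same two inequalities give $n\sum_{i\in S}R_{\bar i}\le nC(1/N_k)+o(n)$.
\hfill$\blacksquare$

\end{document}
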